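# The Generalized Alignment Index (GALI) at finite times: one law for all orbits, with sharp error bounds

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine the size of the Generalized Alignment Index GALI$_k$ at every finite time along an arbitrary orbit. The known laws for this index are asymptotic, leave their prefactors undetermined, and require the type of the orbit to be known. We prove that, for random initial deviation vectors, an explicit function of the singular values of the fundamental matrix gives the geometric mean of GALI$_k$ within a factor $2\sqrt k$, while $\ln\mathrm{GALI}_k$ fluctuates by $O(\sqrt k)$. The bounds do not depend on the system, the orbit, the time or the number $N$ of degrees of freedom, and their orders are optimal. We recover the known laws and also correct them. On chaotic orbits GALI$_N$ carries an additional shear factor, which grows linearly in time for several classes of systems. When the largest Lyapunov exponent has multiplicity $\nu$, GALI$_\nu$ tends to zero in time average unless the leading directions are stretched conformally. For regular orbits we find the transient behavior, the exact power law for every choice of initial vectors, and a sharp upper bound on the level at which the index saturates.

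## 1. Introduction

Many methods for separating order from chaos in conservative systems follow small deviations from a reference orbit. The classical one is the computation of Lyapunov characteristic exponents (LCEs) [1,2]. The Smaller Alignment Index (SALI) [3] measures instead the angle between two deviation vectors. Skokos, Bountis and Antonopoulos [4] extended it to GALI$_k$, the volume spanned by $k$ normalized deviation vectors. They derived an exponential law for chaotic orbits and power laws for regular ones.

Later work treated low-dimensional tori [5,6] and periodic orbits [7]; see [8] for a review. The level at which the index saturates on regular orbits was studied numerically in [9]. Recently, Rolim Sales, Leonel and Antonopoulos [10] rederived the chaotic decay rates by means of the singular value decomposition. These analyses give exponents as $t\to\infty$. A computation, however, compares the *value* of the index with a threshold at a *finite* time, often on a sticky orbit to which neither asymptotic law yet applies.

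Here we give a law for that value. We define a function $\mathcal G_k(t)$ of the singular values of the fundamental matrix and prove that, for every orbit and every $t$,

$$
\frac{\mathcal G_k(t)}{2\sqrt k}\;\le\;\exp\mathbb E\ln \mathrm{GALI}_k(t)\;\le\;\mathcal G_k(t), \tag{1}
$$

where $\mathbb E$ is the average over the initial deviation vectors. We also bound the deviations of a single realization. To our knowledge this is the first finite-time estimate of the index with a controlled error.

Several ingredients come from other fields. Averages of logarithmic volumes under isotropic random matrices were studied by Newman [11] and Kargin [12]. Barvinok [13] compared the geometric and arithmetic means of Gaussian quadratic forms in order to control random determinants, and we use the same idea. At $t=0$ the index is the Hadamard ratio of a random matrix, whose distribution is known [14]. Our deviation bounds rest on inequalities of Latała and Oleszkiewicz [15] and of Barthe, Cordero-Erausquin, Ledoux and Maurey [16].

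Section 2 recalls the index and its known laws, and section 3 defines $\mathcal G_k$. Section 4 proves the finite-time law and applies it to chaotic and regular motion. Section 5 treats four examples analytically, and section 6 gives our conclusions. The auxiliary proofs are in the appendices.

## 2. The GALI

Consider a smooth Hamiltonian $H$ with $N$ degrees of freedom and vector field $\mathcal V$, and put $n=2N$. Along an orbit $x_t$, the fundamental matrix solves $\dot\Phi=M(x_t)\Phi$, $\Phi(0)=I$, where $M=\partial\mathcal V/\partial x$. For linearly independent unit vectors $v_1,\dots,v_k$,

$$
\mathrm{GALI}_k(t)=\frac{\|\Phi(t)v_1\wedge\cdots\wedge\Phi(t)v_k\|}{\|\Phi(t)v_1\|\cdots\|\Phi(t)v_k\|}\in(0,1]. \tag{2}
$$

On a manifold we use a Riemannian norm and orthonormal frames. The ratio SALI/GALI$_2$ always lies in $[1,\sqrt2]$ [4].

For a chaotic orbit with LCEs $\sigma_1\ge\dots\ge\sigma_{2N}$, the law of [4] is

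$$
\mathrm{GALI}_k\propto \exp\Big[-t\sum_{j=2}^k(\sigma_1-\sigma_j)\Big]. \tag{3}
$$

For an orbit on an $N$-dimensional torus, with $m$ of the $v_i$ tangent to it, the law is

$$
\mathrm{GALI}_k\propto
\begin{cases}
1, & k\le N,\\
t^{-2(k-N)+m}, & k>N,\ m<k-N,\\
t^{-(k-N)}, & k>N,\ m\ge k-N.
\end{cases} \tag{4}
$$

For an $s$-dimensional torus and generic vectors, it was found in [5,6] that

$$
\mathrm{GALI}_k\propto
\begin{cases}
1, & k\le s,\\
t^{-(k-s)}, & s<k\le 2N-s,\\
t^{-2(k-N)}, & k>2N-s.
\end{cases} \tag{5}
$$

As a statement about $\lim t^{-1}\ln\mathrm{GALI}_k$, (3) follows from the volume growth theorem of [1,2]. That limit says nothing about subexponential factors, and these decide the behavior of the index when $\sigma_1=\dots=\sigma_k$. Similarly, (4) and (5) do not say when the asymptotic regime begins, or whether the constant lies above the threshold used to declare an orbit chaotic.

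## 3. Definition of the finite-time estimate

We consider two ways of choosing the initial vectors, each with two constants $c$ and $\beta$.

- **Scheme (I).** The $v_i$ are independent and uniform on the unit sphere. Put $c=k!/n^k$ and $\beta=1$.
- **Scheme (O).** The $v_i$ form a uniformly distributed orthonormal frame. Put $c=\binom nk^{-1}$ and $\beta=2$.

Let $s_1\ge\dots\ge s_n>0$ be the singular values of $\Phi=\Phi(t)$, and set

$$
e_k=\sum_{j_1<\dots<j_k}s_{j_1}^2\cdots s_{j_k}^2,\qquad
\ln\rho=\frac12\int_0^\infty\Big[(1+y)^{-n/2}-\prod_{j=1}^n(1+ys_j^2)^{-1/2}\Big]\frac{dy}{y}. \tag{6}
$$

The number $\rho$ is the geometric mean stretch of a unit vector, that is, $\ln\rho=\mathbb E\ln\|\Phi v_1\|$. To see this, let $g$ be a standard Gaussian vector. Put $a=\|\Phi g\|^2$ and $b=\|g\|^2$ in $\ln(a/b)=\int_0^\infty(e^{-yb/2}-e^{-ya/2})\,dy/y$, and take expectations. An integral of this kind appears in [12].

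We define

$$
\mathcal G_k=\frac{\sqrt{c\,e_k}}{\rho^{\,k}},\qquad S_k=\prod_{j=2}^k\frac{s_j}{s_1}. \tag{7}
$$

The first quantity is our estimate. The second is a simpler substitute when dependence on $n$ does not matter. From (2) we have the exact decomposition

$$
\ln\frac{\mathrm{GALI}_k}{\mathcal G_k}=\frac12\ln X-\sum_{i=1}^kZ_i,\qquad
X=\frac{\|\Phi v_1\wedge\cdots\wedge\Phi v_k\|^2}{c\,e_k},\quad Z_i=\ln\frac{\|\Phi v_i\|}{\rho}, \tag{8}
$$

in which $\mathbb EZ_i=0$. Finally, with $\psi=\Gamma'/\Gamma$, let

$$
\delta_k=\frac12\sum_{j=1}^k\big[\ln(j/2)-\psi(j/2)\big].
$$

The standard bound $\ln x-\psi(x)<\frac1{2x}+\frac1{12x^2}$ gives $2\delta_1<4/3$, and $2\delta_k<\ln k+\frac32-\ln2+\frac{\pi^2}{18}$ for $k\ge2$. Hence $\delta_k<\ln(2\sqrt k)$ for all $k$.

## 4. Theoretical results

### 4.1 The GALI for arbitrary orbits

**Theorem 1.** *Let $\Phi$ be any invertible $n\times n$ matrix and let $2\le k\le n$. In both schemes:*

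*(a)* $-\delta_k\le\mathbb E\ln(\mathrm{GALI}_k/\mathcal G_k)\le0$. *In particular (1) holds.*

*(b) For every $u>0$, with probability at least $1-4e^{-u}$,*

$$
\Big|\ln\frac{\mathrm{GALI}_k}{\mathcal G_k}\Big|\le\frac\pi2\sqrt{\beta ku}+4u+\ln 4k. \tag{9}
$$

*(c) Neither bound in (a) can be improved uniformly in $n$ and $\Phi$. In scheme (I) the coefficient $\pi/2$ in (9) cannot be lowered. This remains true if $\Phi$ is required to be symplectic.*

*Proof.* In Appendix A we show that, whatever the matrix $\Phi$,

$$
\mathbb EX=1,\qquad \mathbb E\ln X\ge-2\delta_k,\qquad \mathbb EX^{-1/4}\le2\sqrt k, \tag{10}
$$

$$
\ln\mathbb E\,e^{\theta\sum_iZ_i}\le\frac{\beta k\pi^2}{8}\cdot\frac{\theta^2}{2(1-\beta|\theta|)}\qquad\text{for }|\theta|<1/\beta. \tag{11}
$$

Part (a) follows from (8), (10) and Jensen's inequality $\mathbb E\ln X\le0$.

By (10) and Markov's inequality, each of the events $\frac12\ln X>u/2$ and $\frac12\ln X<-2u-\ln4k$ has probability at most $e^{-u}$. Next, if $\ln\mathbb Ee^{\theta Y}\le w\theta^2/(2(1-\beta\theta))$ for $0<\theta<1/\beta$, then $\mathbb P(Y>\sqrt{2wu}+\beta u)\le e^{-u}$ [17, §2.4]. We apply this to $Y=\pm\sum Z_i$ with $w=\beta k\pi^2/8$. Adding the four probabilities and using $\beta\le2$ proves (b).

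For (c) we use the Gaussian variable $X_G$ of Appendix A. For fixed $k$, the difference $\mathbb E\ln X-\mathbb E\ln X_G$ does not depend on $\Phi$ and tends to zero as $n\to\infty$. If $\Phi=I$, then $X_G$ is distributed as $\prod_{j=0}^{k-1}\chi^2_{n-j}/(n-j)$, so $\mathbb E\ln X\to0$.

Now take a diagonal symplectic $\Phi$ with $N\ge k$, and let $s_2/s_1$ and $s_{k+1}/s_k$ tend to zero. Only one term of (A.1) survives, so $\mathbb E\ln X_G\to-2\delta_k$. Letting $n\to\infty$ afterwards shows that the lower bound in (a) is sharp.

In the same double limit, the $Z_i$ of scheme (I) become independent copies of the centered logarithm of $|\mathcal N(0,1)|$, which has variance $\pi^2/8$. By (10), $k^{-1/2}\ln X\to0$ in probability as $k\to\infty$. Thus $k^{-1/2}\ln(\mathrm{GALI}_k/\mathcal G_k)$ converges to $\mathcal N(0,\pi^2/8)$ along a suitable sequence of matrices. A coefficient $a<\pi/2$ in (9) would give $\mathbb P(|\mathcal N(0,\pi^2/8)|>a\sqrt u)\le4e^{-u}$ for all $u$. This is false for large $u$. ∎

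The last argument also shows that no formula independent of the initial vectors can predict $\ln\mathrm{GALI}_k$ with an error of smaller order than $\sqrt k$ for all $\Phi$. Since $\Phi$ is arbitrary, the theorem covers maps, dissipative systems and time-dependent systems too.

Relations (10) for $k=1$ give $e_1/(4n)\le\rho^2\le e_1/n$. Moreover $1\le e_k/(s_1\cdots s_k)^2\le\binom nk$. Therefore

$$
|\ln(\mathcal G_k/S_k)|\le C_n, \tag{12}
$$

with $C_n$ depending only on $n$.

We write $R(t)=O_P(1)$ if $\sup_{t\ge0}\mathbb P(|R(t)|>C)\to0$ as $C\to\infty$. We write $f\asymp g$ if $f/g$ stays between two positive constants for $t\ge1$.

**Corollary 1.** *On every orbit, $\ln\mathrm{GALI}_k(t)=\ln S_k(t)+O_P(1)$, uniformly over orbits. If $M$ is bounded along the orbit, then for almost every fixed choice of the initial vectors, $\ln\mathrm{GALI}_k(t)=\ln S_k(t)+O(\ln t)$ as $t\to\infty$.*

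*Proof.* The first claim follows from (9) and (12). For the second, take $u=2\ln t$ at integer times and apply the Borel–Cantelli lemma. Within a unit time interval, each of the two logarithms changes by at most $2k\sup\|M\|$. ∎

The corollary does not require the LCEs to exist.

### 4.2 The GALI for chaotic orbits

Let $\mu$ be an ergodic invariant probability measure with compact support, not concentrated at an equilibrium. The initial point $x$ is drawn from $\mu$, independently of the $v_i$.

By Oseledec's theorem [1], the tangent space at almost every $x$ has a measurable invariant splitting $E_1(x)\oplus E_2(x)\oplus\cdots$. There is one subspace for each distinct LCE, in decreasing order, and its vectors grow at that rate as $t\to\pm\infty$.

List in decreasing order the logarithms of the singular values of $\Phi(t)|_{E_1}$, then those of $\Phi(t)|_{E_2}$, and so on. Call this list $\ell_1(t),\dots,\ell_{2N}(t)$, so that $\ell_j/t\to\sigma_j$. If $\sigma_j$ is simple and $\hat u_j$ is a unit vector in its subspace, then $\ell_j$ is the time integral of $\langle\hat u_j,M\hat u_j\rangle$ along the orbit.

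#### 4.2.1 The refined law and the shear factor

Suppose that $N\ge2$ and $\sigma_{N-1}>0$. The vector $\Phi(t)\mathcal V(x)=\mathcal V(x_t)$ is bounded for all real $t$, so $\mathcal V$ lies in the subspace $E^0$ of exponent zero. By the pairing of the LCEs, $E^0$ is a plane.

The symplectic product is conserved, so $E^0$ is symplectically orthogonal to the other subspaces and is itself symplectic. Since $dH$ is, up to sign, the symplectic product with $\mathcal V$, it does not vanish on $E^0$. Let $y(x)\in E^0$ be the vector orthogonal to $\mathcal V(x)$ with $dH(y)=1$. Conservation of $dH$ gives

$$
\Phi(t)\,y(x)=y(x_t)+\tau(t,x)\,\mathcal V(x_t). \tag{13}
$$

The *shear* $\tau$ is the time shift per unit energy between neighboring orbits.

**Theorem 2.** *(a) For every $k$, and with no assumption on the LCEs,*

$$
\ln\mathrm{GALI}_k(t)=-\sum_{j=2}^k\big[\ell_1(t)-\ell_j(t)\big]+O_P(1). \tag{14}
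$$

*(b) If $\sigma_{N-1}>0$, then $\ell_N$ and $-\ell_{N+1}$ both equal $\ln(1+|\tau|)+O_P(1)$. Thus GALI$_N$, alone among the indices, carries the factor $1+|\tau|$. With $\mathrm{GALI}_1=1$,*

$$
\ln\frac{\mathrm{GALI}_N^2}{\mathrm{GALI}_{N-1}\,\mathrm{GALI}_{N+1}}=2\ln(1+|\tau|)+O_P(1). \tag{15}
$$

*(c) Under the assumption of (b), and at energy $h$, we have $\tau=\kappa t+O_P(1)$ in the following cases:*

- *$\mu$ is carried by a periodic orbit whose family has period $T(h)$, with $\kappa=-T'(h)/T(h)$;*
- *$H=\frac12\|p\|^2+V(q)$, where $V$ is homogeneous of degree $\alpha\ne0$ and $h\neq0$, with $\kappa=(\alpha-2)/(2\alpha h)$;*
- *$H$ is the kinetic energy of a Riemannian metric, with $\kappa=1/(2h)$.*

*Proof.* (a) Let the columns of $P(x)$ be measurably chosen orthonormal bases of $E_1(x),E_2(x),\dots$. Then $\Phi(t)=P(x_t)B(t,x)P(x)^{-1}$, where $B$ is block diagonal with singular values $e^{\ell_j}$. Put $\varphi=\ln\max(\|P\|,\|P^{-1}\|)$. Then

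$$
|\ln s_j(\Phi)-\ln s_j(B)|\le\varphi(x)+\varphi(x_t).
$$

The right side is $O_P(1)$, because $\varphi$ is finite almost everywhere and $x_t$ has the same distribution as $x$.

The list $\ell_j$ is in decreasing order after an almost surely finite time $t_0(x)$. Before that time its entries are bounded by $t_0\sup\|M\|$ in absolute value. Hence $\ln s_j=\ell_j+O_P(1)$, and Corollary 1 gives (14).

(b) In the basis $(\mathcal V,y)$, the restriction of $\Phi(t)$ to $E^0$ is $\left(\begin{smallmatrix}1&\tau\\0&1\end{smallmatrix}\right)$. Its singular values have product one, and the larger lies between $(1+|\tau|)/2$ and $1+|\tau|$. Passing to orthonormal bases contributes $O_P(1)$, as in (a). By (14), the left side of (15) is $\ell_N-\ell_{N+1}+O_P(1)$.

(c) The periodic orbit is hyperbolic within its energy level, so it belongs to a smooth family with initial points $x(h)$. Differentiating the periodicity condition gives $\Phi(T)x'=x'-T'\mathcal V$, with $dH(x')=1$. Thus $x'\in E^0$, and $\tau$ increases by $-T'$ in each period.

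For a homogeneous potential, each solution generates the solutions $\big(\lambda q(\lambda^{\alpha/2-1}t),\ \lambda^{\alpha/2}p(\lambda^{\alpha/2-1}t)\big)$. Differentiating at $\lambda=1$ gives

$$
\Phi(t)Y(x)=Y(x_t)+(\alpha/2-1)\,t\,\mathcal V(x_t),\qquad Y=(q,\alpha p/2),\quad dH(Y)=\alpha h.
$$

This vector grows at most linearly in both time directions, so $Y\in E^0$. Hence $y=Y/(\alpha h)+f\mathcal V$ for a measurable function $f$, and $\tau=\kappa t+f(x)-f(x_t)$.

For a geodesic flow the same argument applies to $(q(\lambda t),\lambda p(\lambda t))$, with $Y=(0,p)$ and $dH(Y)=2h$. ∎

Read as a proportionality, (3) makes the ratio in (15) constant. Whenever $\kappa\ne0$, the ratio is in fact of order $t^2$.

#### 4.2.2 The case of equal leading exponents

Let $\nu=\dim E_1\ge2$. It is stated in [4] that GALI$_k$ does not tend to zero when $k\le\nu<N$. The next result shows that an additional property is needed. Call $E_1$ *conformal* if it carries a measurable family of inner products in which $\Phi(t)|_{E_1(x)}$ is a multiple of an isometry, for each $t$ and almost every $x$.

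**Theorem 3.** *If $E_1$ is conformal, then $\ln\mathrm{GALI}_k=O_P(1)$ for all $k\le\nu$. Otherwise*

$$
\lim_{T\to\infty}\frac1T\int_0^T\mathbb E\,\mathrm{GALI}_\nu(t)\,dt=0, \tag{16}
$$

*where the expectation is over $x$ and the initial vectors.*

The proof is in Appendix B. Sections 5.2 and 5.3 show that the decay can follow a power law or a stretched exponential.

### 4.3 The GALI for regular orbits

We consider orbits on which

$$
\Phi(t)=Q(t)(I+tK),\qquad K^2=0,\qquad \sup_{t\ge0}\|Q(t)^{\pm1}\|<\infty. \tag{17}
$$

This includes the action–angle settings of [4,6], where $K$ represents the derivative of the frequencies with respect to the actions. It also holds on smooth Diophantine $N$-tori of nonintegrable systems (Appendix C). Let $r\le N$ be the rank of $K$, and let $\kappa_1\ge\dots\ge\kappa_N\ge0$ be its $N$ largest singular values.

#### 4.3.1 Transients and power laws

**Theorem 4.** *Assume (17).*

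*(a) For $j\le N$ and all $t\ge0$, both $s_j$ and $1/s_{2N+1-j}$ equal $1+\kappa_jt$, up to factors depending only on the bound in (17). In particular, for $k\le N$ and uniformly in $K$,*

$$
\ln\mathrm{GALI}_k(t)=\sum_{j=2}^k\ln\frac{1+\kappa_jt}{1+\kappa_1t}+O_P(1). \tag{18}
$$

*(b) Let $v_1,\dots,v_k$ be any linearly independent vectors, with span $W$. Let $m$ be the number of them lying in $\ker K$, and let $d=\dim(W+KW)-k$. Then*

$$
\mathrm{GALI}_k(t)\asymp t^{-(k-m-d)}. \tag{19}
$$

*Proof.* (a) Write the singular value decomposition as $K=\sum_{j\le r}\kappa_ja_jb_j^{\mathrm T}$. Since $K^2=0$, every $a_i$ is orthogonal to every $b_j$. So $I+tK$ is the orthogonal sum of an identity and the blocks $\left(\begin{smallmatrix}1&\kappa_jt\\0&1\end{smallmatrix}\right)$. This gives the singular values, and Corollary 1 gives (18).

(b) The factor $Q$ changes (2) only by bounded factors, so we omit it. The denominator of (2) is then $\asymp t^{k-m}$.

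The subspace $W_0=\{w\in W:Kw\in W\}$ has dimension $k-d$, and it is invariant under $K$ because $K^2=0$. On it $I+tK$ has determinant one, so it fixes the wedge product $\xi$ of a basis of $W_0$. Complete that basis to a basis of $W$ by $w_1,\dots,w_d$. Up to a constant, the numerator of (2) is the norm of

$$
\xi\wedge(w_1+tKw_1)\wedge\dots\wedge(w_d+tKw_d)=t^d\,\xi\wedge Kw_1\wedge\dots\wedge Kw_d+O(t^{d-1}).
$$

The $Kw_i$ are linearly independent modulo $W$, so the leading coefficient is nonzero. ∎

For large $t$, part (a) and Corollary 1 give (5) with $s$ replaced by $r$. The index therefore measures the rank of the shear, which equals the dimension of the torus only under a nondegeneracy condition.

Formula (18) also describes the transient. The index follows $t^{-(k-1)}$ for $1/\kappa_1\ll t\ll1/\kappa_2$. For $k\le r$ it saturates by a time of order $1/\kappa_k$, at a level of order $\prod_{j\le k}\kappa_j/\kappa_1$. Higher orders thus saturate later and lower, as was observed numerically in [9].

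To compare (19) with (4), let $r=N$, so that $L=\ker K=\operatorname{im}K$ is the tangent space of the torus. Take $m$ vectors in $L$, with the choice otherwise generic. Then $\dim(W\cap L)=\max(m,k-N)$ and $\dim\big((W\cap L)+KW\big)=\min(k,N)$. The difference of these dimensions is $d$, and (19) becomes (4).

In general, $m$ does not determine the exponent. For example, if $w\notin L$, neither $w$ nor $w+Kw$ is tangent to the torus, yet these two vectors give $\mathrm{GALI}_2\asymp t^{-2}$.

#### 4.3.2 The saturation level

Put

$$
\gamma_{n,k}=\frac12\sum_{j=1}^{k-1}\Big[\psi\Big(\frac{n-j}2\Big)-\psi\Big(\frac n2\Big)\Big]\le0 .
$$

**Theorem 5.** *Assume (17) and $2\le k\le r$. Then $\limsup_{t\to\infty}\mathbb E\ln\mathrm{GALI}_k$ is at most $\gamma_{r,k}$ in scheme (I), and at most $\gamma_{r,k}-\gamma_{2N,k}$ in scheme (O). These bounds are attained when $Q=I$ and $\kappa_1=\dots=\kappa_r$. In both schemes,*

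$$
\limsup_{t\to\infty}\,\exp\mathbb E\ln\mathrm{GALI}_k\le\prod_{j=1}^{k-1}\Big(1-\frac j{2N-j}\Big)^{1/2}\le\exp\Big[-\frac{k(k-1)}{8N}\Big]. \tag{20}
$$

*Proof.* For independent standard Gaussian vectors $g_i$, let $A_k(\Phi)=\mathbb E\ln\|\Phi g_1\wedge\dots\wedge\Phi g_k\|$. In scheme (I),

$$
\mathbb E\ln\mathrm{GALI}_k=\Lambda_k(\Phi):=A_k(\Phi)-kA_1(\Phi).
$$

This function depends only on the ratios of the nonzero singular values. By Appendix A it is continuous on the matrices of rank at least $k$.

Gram–Schmidt orthogonalization gives $\Lambda_k(I)=\gamma_{n,k}$. The orthonormal frame it produces is independent of the triangular factor, so in scheme (O)

$$
\mathbb E\ln\mathrm{GALI}_k=\Lambda_k(\Phi)-\gamma_{n,k}. \tag{21}
$$

The left side is never positive. Applying (21) in dimension $r$ therefore shows that $\Lambda_k\le\gamma_{r,k}$ for every matrix of rank $r$. Equality holds when its nonzero singular values coincide.

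By (17), the matrices $\Phi(t)/t$ are bounded for $t\ge1$, and all their limit points as $t\to\infty$ have rank $r$. Continuity now proves the first two bounds and the equality case.

Finally, $\psi(x)$ and $\psi(x)-\ln x$ are concave, since $\psi''(x)=-2\sum_{l\ge0}(x+l)^{-3}<-x^{-2}$. The first fact gives $\gamma_{r,k}\le\gamma_{N,k}$. The second gives

$$
2(\gamma_{N,k}-\gamma_{2N,k})\le\sum_{j=1}^{k-1}\ln\frac{1-j/N}{1-j/(2N)},
$$

which yields (20). ∎

## 5. Applications

### 5.1 A system with two degrees of freedom

Consider free motion at unit speed on a compact surface of curvature $-1$. Longitudinal deviations obey $\ddot\eta=0$, and transverse ones obey $\ddot\eta=\eta$. Hence

$$
\Phi(t)=\begin{pmatrix}1&t\\0&1\end{pmatrix}\oplus\begin{pmatrix}\cosh t&\sinh t\\ \sinh t&\cosh t\end{pmatrix}.
$$

Generic vectors grow as $e^t$, and generic areas grow as $te^t$. So for almost all initial vectors,

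$$
\mathrm{GALI}_2\asymp t\,e^{-t},\qquad \mathrm{GALI}_3\asymp e^{-2t},\qquad \mathrm{GALI}_4\asymp e^{-4t}.
$$

This agrees with Theorem 2 and displays the factor $t$ that is missing from (3).

More generally, for $N=2$ and $\sigma_1>0$, Theorem 2 shows that GALI$_2$ is of order $(1+|\tau|)/\|\Phi v_1\|$. On the Hénon–Heiles orbit of [4], GALI$_2$ reached $10^{-16}$ at $t\approx800$, while the inverse norm did so at $t\approx720$. This delay has the predicted sign, although we have not proved that $\tau$ grows for that system.

### 5.2 A system with three degrees of freedom

Let

$$
H=\sigma(q_1p_1+q_2p_2)+p_1q_2+\tfrac12(q_3^2+p_3^2),\qquad\sigma>0.
$$

The circles in the $(q_3,p_3)$ plane are unstable periodic orbits with $\sigma_1=\sigma_2=\sigma$, so $\nu=2<N$. On the $(q_1,q_2)$ plane, $\Phi(t)=e^{\sigma t}\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$, and the other components stay bounded. Generic vectors grow as $te^{\sigma t}$, and generic areas grow as $e^{2\sigma t}$. Thus $\mathrm{GALI}_2\asymp t^{-2}$, whereas (3) predicts a constant.

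### 5.3 Two identical chaotic subsystems

Take two uncoupled copies of the unit speed geodesic flow on a compact surface of negative, nonconstant curvature. Each copy is mixing, so the product of the Liouville measures is ergodic. Here $N=4$ and $\nu=2$.

Let $\ell(t,z)$ be the logarithmic expansion along the unstable direction of one copy, starting at $z$. It is the time integral of a Hölder function. By (14),

$$
\ln\mathrm{GALI}_2=-|\ell(t,z)-\ell(t,z')|+O_P(1),
$$

where $z$ and $z'$ are independent.

By Ratner's central limit theorem [18], $(\ell-\sigma_1t)/\sqrt t$ converges in distribution to $\mathcal N(0,D)$, and $D>0$ unless the integrand is cohomologous to a constant. In that exceptional case the Liouville measure would have maximal entropy, which forces constant curvature by Katok's theorem [19]. Hence $D>0$, and

$$
-\frac{\ln\mathrm{GALI}_2(t)}{\sqrt t}\longrightarrow|\mathcal N(0,2D)|\quad\text{in distribution}.
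$$

The index tends to zero in probability as a stretched exponential, although $\sigma_1=\sigma_2$.

### 5.4 A multi-dimensional integrable system

For $N$ free rotators, $H=\frac12\sum p_i^2$, condition (17) holds with $Q=I$ and $\kappa_1=\dots=\kappa_N=1$. By Theorem 5, this system has the highest saturation level of all orbits satisfying (17). For $k=N$, (20) bounds that level by

$$
\Big[2^N\Big/\binom{2N}{N}\Big]^{1/2}\le(4N)^{1/4}\,2^{-N/2}.
$$

For $N\ge58$ this is below $10^{-8}$, the threshold used in [4] to identify chaos. For such $N$, the geometric mean of GALI$_N$ eventually lies below the threshold on *every* torus satisfying (17) with $r=N$. More generally, (20) shows that a threshold independent of $k$ and $N$ fails once $k^2/N$ is large.

## 6. Discussion and conclusions

The singular values of the fundamental matrix determine GALI$_k$ on every orbit and at every time, up to a random factor with explicit bounds that involve only $k$. The exponential and power laws for generic vectors are limiting cases of this one statement. It applies equally to sticky orbits and to transitions between regimes.

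Three consequences matter when the index is interpreted. The decay of GALI$_N$, and so of SALI for two degrees of freedom, is slowed by the shear between energy levels. Equal leading exponents do not in general produce a constant index. Finally, the constant reached on a torus is exponentially small in $k^2/N$, so thresholds must be adapted to the order and the dimension.

Our results assume exact arithmetic and, apart from Theorem 4(b), isotropically distributed initial vectors. Two questions remain open: the growth of $\tau$ for a general chaotic measure, and the behavior of the orders $k<\nu$ when $E_1$ is not conformal.

## Appendix A. The two comparison estimates

**Proposition 1.** *Relations (10) hold for $1\le k\le n$.*

*Proof.* Let $G$ be an $n\times k$ matrix with independent standard Gaussian columns $g_i$, and put $X_G=\|\Phi g_1\wedge\dots\wedge\Phi g_k\|^2/(k!\,e_k)$. By rotation invariance we may take $\Phi=\operatorname{diag}(s_j)$. The Cauchy–Binet formula gives

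$$
X_G=\sum_{|\mathcal I|=k}\frac{\prod_{j\in \mathcal I}s_j^2}{e_k}\cdot\frac{(\det G_{\mathcal I})^2}{k!}, \tag{A.1}
$$

where $G_{\mathcal I}$ consists of the rows indexed by $\mathcal I$. The weights add up to one.

By Gram–Schmidt orthogonalization, each $(\det G_{\mathcal I})^2/k!$ is distributed as $D_k=\prod_{j=1}^k\chi_j^2/j$, with independent factors. Hence $\mathbb EX_G=1$, and $\mathbb Ef(X_G)\le\mathbb Ef(D_k)$ for convex $f$.

Now write $G=VC$, where $V$ has columns $v_i$. In scheme (I), $C$ is the diagonal matrix of column norms. In scheme (O), it is the triangular Gram–Schmidt factor. In both cases $C$ is independent of $V$, and $\mathbb E(\det C)^2=k!/c$. Since $X_G=X\cdot c(\det C)^2/k!$, we obtain $X=\mathbb E(X_G\mid V)$. Thus $\mathbb EX=1$, and $\mathbb Ef(X)\le\mathbb Ef(D_k)$ by Jensen's inequality.

The choice $f=-\ln$ gives $\mathbb E\ln X\ge\mathbb E\ln D_k=-2\delta_k$. For $f(x)=x^{-1/4}$, we use $\Gamma(a+\frac34)\le a^{3/4}\Gamma(a)$, which follows from log-convexity. It gives

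$$
\mathbb ED_k^{-1/4}=\prod_{j=1}^k\frac{(j/2)^{1/4}\,\Gamma(j/2-1/4)}{\Gamma(j/2)}\le\prod_{j=1}^k\frac{2j}{2j-1}=\frac{4^k}{\binom{2k}k}\le2\sqrt k.\qquad∎
$$

The bounds on $\mathbb EX_G$ and $\mathbb EX_G^{-1/4}$ need only $\operatorname{rank}\Phi\ge k$. They make $\ln X_G$ uniformly integrable over all such matrices. This justifies the limits of expectations in Theorem 1(c) and the continuity used in Theorem 5.

**Proposition 2.** *Inequality (11) holds.*

*Proof.* We use the S-inequality [15]. It states that if a closed symmetric convex set $B\subset\mathbb R^n$ and a strip $B_1=\{|x_1|\le a\}$ have the same standard Gaussian measure, then $\lambda B$ has at least the measure of $\lambda B_1$ for every $\lambda\ge1$.

Let $F$ be the distribution function of $\ln\|\Phi g\|$, and let $F_1$ be that of $\zeta=\ln|\mathcal N(0,1)|$. Both are continuous and strictly increasing. Applied to the ellipsoids $\{\|\Phi x\|\le e^y\}$, the S-inequality shows that $F(y)=F_1(z)$ implies $F(y+a)\ge F_1(z+a)$ for $a\ge0$. So $\phi=F^{-1}\circ F_1$ is increasing and 1-Lipschitz, and $\phi(\zeta)$ is distributed as $\ln\|\Phi g\|$.

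Put $U=\phi(\zeta)-\mathbb E\phi(\zeta)$ and $U'=\zeta-\mathbb E\zeta-U$. Both are nondecreasing functions of $\zeta$ with mean zero. Chebyshev's correlation inequality and Jensen's inequality give

$$
\mathbb Ee^{\theta(\zeta-\mathbb E\zeta)}\ge\mathbb Ee^{\theta U}\,\mathbb Ee^{\theta U'}\ge\mathbb Ee^{\theta U}\ge\mathbb Ee^{\theta Z_1}.
$$

The last step holds because $U$ is distributed as $Z_1$ plus the independent centered variable $\ln\|g\|-\mathbb E\ln\|g\|$.

Now $\mathbb Ee^{\theta\zeta}=2^{\theta/2}\Gamma(\frac{1+\theta}2)/\Gamma(\frac12)$. For $|\theta|<1$, the product formula for $\Gamma$ therefore yields

$$
\ln\mathbb Ee^{\theta Z_1}\le\sum_{l\ge0}\Big[\frac\theta{2l+1}-\ln\Big(1+\frac\theta{2l+1}\Big)\Big]\le\frac{\pi^2}8\cdot\frac{\theta^2}{2(1-|\theta|)}. \tag{A.2}
$$

In scheme (I), independence gives (11).

For scheme (O) we use [16, Proposition 12]. If $v_1,\dots,v_n$ are the columns of a Haar distributed element of $SO(n)$ and $f_i\ge0$, then

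$$
\mathbb E\prod_if_i(v_i)\le\prod_i\big(\mathbb Ef_i(v_i)^2\big)^{1/2}.
$$

For even functions the same holds on $O(n)$. Taking $f_i(v_i)=e^{\theta Z_i}$ for $i\le k$, and $f_i=1$ otherwise, gives $\mathbb Ee^{\theta\sum Z_i}\le(\mathbb Ee^{2\theta Z_1})^{k/2}$. Together with (A.2), this is (11) for $\beta=2$. ∎

## Appendix B. Proof of Theorem 3

Suppose that $E_1$ is conformal. Comparing its inner products with the Euclidean one gives $\ell_1-\ell_\nu\le\varphi(x)+\varphi(x_t)$ for some finite measurable $\varphi$. The first claim then follows from (14).

Now suppose that (16) fails. We construct the inner products by the invariant measure method used to reduce cocycles to compact groups; see Schmidt [20] and Zimmer [21].

Let $A(t,x)$ be the matrix of $\Phi(t)|_{E_1}$ in measurable orthonormal bases, rescaled so that $|\det A|=1$. By (14), $\ln\mathrm{GALI}_\nu=-\nu\ln\|A\|+R$ with $R=O_P(1)$. For any $a,b>0$ it follows that

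$$
\mathbb E\,\mathrm{GALI}_\nu\le\mathbb P(R>b)+e^ba^{-\nu}+\mu\{\|A(t,\cdot)\|\le a\}.
$$

Choose first $b$ and then $a$ large. Since (16) fails, the time averages of the last term have a positive upper limit.

Let $\mathcal P$ be the symmetric space of positive definite $\nu\times\nu$ matrices of determinant one. It is complete, simply connected and nonpositively curved. The maps $Y\mapsto AYA^{\mathrm T}$ preserve its distance $\Delta$ and its volume $dY$. So the flow $(x,Y)\mapsto(x_t,AYA^{\mathrm T})$ defines a unitary group $U_t$ on $L^2(\mu\times dY)$.

Choose $a'$ so that $\|A\|\le a$ implies $\Delta(AA^{\mathrm T},I)\le a'$. Let $f$ be the indicator of $\{\Delta(Y,I)\le a'+1\}$. Then

$$
\langle U_tf,f\rangle\ge\operatorname{vol}\{\Delta(Y,I)\le1\}\cdot\mu\{\|A(t,\cdot)\|\le a\}.
$$

By von Neumann's ergodic theorem, the projection $f_*$ of $f$ onto the invariant functions is therefore nonzero. The measures $\eta_x=f_*(x,Y)^2\,dY$ are finite, and $A(t,x)$ carries $\eta_x$ to $\eta_{x_t}$. By ergodicity their total mass is a positive constant.

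Consider the function

$$
\Psi_x(B)=\int\Big[\sqrt{1+\Delta(B,Y)^2}-\sqrt{1+\Delta(I,Y)^2}\Big]\,d\eta_x(Y),\qquad B\in\mathcal P.
$$

The integrand is bounded in absolute value by $\Delta(B,I)$. By dominated convergence, $\Psi_x(B)/\Delta(B,I)$ tends to the total mass as $B\to\infty$. Nonpositive curvature makes $\Psi_x$ strictly convex along geodesics. So it has a unique minimizer $B(x)$, which depends measurably on $x$.

Replacing the base point $I$ changes $\Psi_x$ only by a constant. Hence $B(x_t)=AB(x)A^{\mathrm T}$. This means that $A$ is an isometry for the inner products with matrices $B(x)^{-1}$, so $E_1$ is conformal. ∎

## Appendix C. Diophantine tori

We verify (17) using the automatic reducibility of de la Llave, González, Jorba and Villanueva [22].

Let $\Theta:\mathbb T^N\to\mathbb R^{2N}$ be a smooth embedding with $x_t=\Theta(\vartheta+\omega t)$, where $\omega$ is Diophantine. The pullback of the symplectic form is invariant under a minimal flow, so it has constant coefficients. It is also exact, so it vanishes.

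Put $L=D\Theta$ and $L'=JL(L^{\mathrm T}L)^{-1}$, where $J$ is the standard symplectic matrix. Then $L^{\mathrm T}JL=0$ and $L^{\mathrm T}JL'=-I$, so the frame $P=(L,L')$ is invertible. Since $\Phi$ is symplectic and $\Phi(t)L(\vartheta)=L(\vartheta+\omega t)$,

$$
P(\vartheta+\omega t)^{-1}\Phi(t)P(\vartheta)=\begin{pmatrix}I&B(t,\vartheta)\\0&I\end{pmatrix}.
$$

The composition rule for $\Phi$ gives $B(t,\vartheta)=\int_0^t\Omega(\vartheta+\omega t')\,dt'$, where $\Omega=\partial_tB(0,\cdot)$ is smooth. Let $\bar\Omega$ be its average over the torus. Integrating the Fourier series and using the Diophantine condition shows that $B-t\bar\Omega$ is bounded. Thus (17) holds with

$$
K=P(\vartheta)\begin{pmatrix}0&\bar\Omega\\0&0\end{pmatrix}P(\vartheta)^{-1}.
$$
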